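\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmclosed}{Theorem \ref{thm:closed}}
\newtheorem*{thmdich}{Theorem \ref{thm:dichotomy}}

\newcommand\F{\mathbb{F}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\cE{\mathcal{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cK{\mathcal{K}}
\newcommand\bD{\mathbf{D}}
\newcommand\e{\mathrm{e}}
\newcommand\den{\operatorname{den}}
\newcommand\Poly{\operatorname{Poly}}
\newcommand\BR{\operatorname{BR}}
\newcommand\Thr{\operatorname{Thr}}
\newcommand\PP{\mathsf{PP}}
\newcommand\Ptime{\mathsf{P}}

\title[Densities of polynomial systems]{Densities of bounded-degree polynomial systems form a closed set, and every density threshold is in P or PP-complete}
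\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The density of a system of polynomial equations over a prime field is the probability that a random point is a solution. We show that if the degree is bounded, but the numbers of variables and equations are not, then every limit of densities is itself a density, and is attained on an affine subspace of bounded dimension. In particular, the relative weights in the Reed--Muller codes of a given order form a closed set, which sharpens a theorem of Lovett for prime fields. We also describe the limits of increasing sequences of densities. Finally, we settle the complexity of deciding whether the density is at least a constant $\delta$: for every prime, degree and threshold, this problem is either in $\Ptime$ or $\PP$-complete, and we give the criterion. This is the counterpart for polynomial equations of results of Akmal and Williams and of Tantau on CNF formulas.
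\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a prime $p$ and write $\F=\F_p$. Polynomials over $\F$ are identified with the functions they define, so that every exponent is less than~$p$. A \emph{system} $\cE$ is a finite list of polynomials in $N$ variables, and its \emph{degree} is the largest of their degrees. Let $Z(\cE)\subseteq\F^N$ be the set of their common zeros, or \emph{solutions}. The \emph{density} of $\cE$ is
\[
 \den(\cE)=\frac{|Z(\cE)|}{p^N}.
\]
For $d\geq 1$ and $s\in\{1,2,\dots,\infty\}$, define
\[
 \bD_{d,s}=\{\den(\cE)\mid \cE \text{ has degree at most $d$ and at most $s$ polynomials}\}.
\]
The number of variables is unrestricted here, and for $s=\infty$ so is the number of polynomials. The numbers $1-\delta$ with $\delta\in\bD_{d,1}$ are the relative weights of the words in the Reed--Muller codes of order~$d$. For larger $s$, they are the relative sizes of the supports of subcodes.

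The weights of Reed--Muller codes have been studied for a long time, and are known completely only in special cases. Ax~\cite{Ax} proved that they are divisible by high powers of~$p$. For $p=2$, Kasami and Tokura~\cite{KT} found all the weights below twice the minimum weight, and Kaufman, Lovett, and Porat~\cite{KLP} estimated the number of words up to a given weight. Lovett~\cite{Holes} showed that, for a fixed order, every accumulation point of the relative weights is a rational number whose denominator is a power of~$p$. His theorem leaves open whether such a point is a relative weight for the same order. For systems with arbitrarily many equations, Gowers and Karam~\cite{GK} showed that, when the degree is small, the solution set can be approximated to within any $\varepsilon>0$ using a number of conditions bounded in terms of~$\varepsilon$.

Much more is known when the equations are the clauses of a CNF formula, which is a special kind of system over $\F_2$. Balister, Bollob\'as, and Gunderson~\cite{BBG} proved that the independence densities of hypergraphs of bounded rank, which correspond to monomial equations, form a closed set with no infinite increasing sequence. Akmal and Williams~\cite{AW} proved that, for a fixed clause size and a fixed rational $\delta$, one can decide in polynomial time whether at least a proportion $\delta$ of all assignments are satisfying, although counting them is $\#\Ptime$-hard. Tantau~\cite{Tantau} extended this to every $\delta$, by showing that the satisfaction probabilities also contain no infinite increasing sequence.

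These arguments break down for general polynomials. A single equation may involve all of the variables, and increasing sequences do occur: over $\F_2$, the equation $x_1y_1+\dots+x_ry_r=1$ has density $1/2-2^{-r-1}$. Moreover, Ehrenfeucht and Karpinski~\cite{EK} showed that counting the zeros of one cubic polynomial is $\#\Ptime$-complete, while for one quadratic polynomial it can be done in polynomial time.

Our first result is that every limit of densities is nevertheless attained, and that it can be found inside the systems that approach it.

\begin{theorem}\label{thm:closed}
For every $d\geq 1$ and $\delta\in[0,1]$, there are $\varepsilon>0$ and $m$ with the following property. If $\cE$ is a system of degree at most $d$ with $|\den(\cE)-\delta|<\varepsilon$, then there is an affine subspace of dimension at most $m$ in which the proportion of solutions of $\cE$ is exactly~$\delta$. Consequently, $\bD_{d,s}$ is closed for every $s\in\{1,2,\dots,\infty\}$.
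\end{theorem}

For fixed $d$, $s$ and $\delta$, let $\Thr(d,s,\delta)$ be the problem of deciding whether a given system of at most $s$ polynomials of degree at most $d$ has density at least~$\delta$. Its complexity depends on whether $\delta$ is the density of a system in which one variable can be replaced by a polynomial of higher degree.

\begin{definition}\label{def:template}
Let $z=(z_1,\dots,z_m)$ and let $w$ be one further variable. A polynomial $\sum_{j=0}^{p-1}w^jf_j(z)$ has \emph{$k$-weighted degree at most $d$} if $\deg f_j\leq d-kj$ for every~$j$, where only the zero polynomial has negative degree.

Given $d$ and $s$, a \emph{$k$-template} is a system of at most $s$ polynomials of $k$-weighted degree at most $d$ whose solution set depends on~$w$, that is, is not of the form $Z\times\F$. A $2$-template is \emph{slack} if some non-zero polynomial of $2$-weighted degree at most $d-2$ vanishes on its solution set.
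\end{definition}

\begin{theorem}\label{thm:dichotomy}
Let $d\geq1$, $s\in\{1,2,\dots,\infty\}$ and $\delta\in[0,1]$. The problem $\Thr(d,s,\delta)$ is $\PP$-complete if
\begin{enumerate}[(a)]
 \item $\delta$ is the density of a $3$-template, or
 \item $s=\infty$ and $\delta$ is the density of a slack $2$-template.
\end{enumerate}
In all other cases it is in $\Ptime$.
\end{theorem}

Corollary~\ref{cor:cubic} makes the criterion explicit for $d\leq3$. For example, over $\F_2$, every threshold is in $\Ptime$ for quadratic systems, and every threshold above $1/2$ is in $\Ptime$ for cubic systems, while $1/2$ itself is $\PP$-complete for cubic systems. We also show, in Theorem~\ref{thm:increasing}, that the limits of strictly increasing sequences in $\bD_{d,s}$ are precisely the densities of $2$-templates.

The proofs use the theory of rank for polynomials, due to Green and Tao~\cite{GT}, Kaufman and Lovett~\cite{KL}, and Tao and Ziegler~\cite{TZ}. Lemma~\ref{lem:regular} is a form of the regularity lemma in~\cite{TZ}. Lemma~\ref{lem:equi} is a form of an equidistribution theorem of Bhattacharyya, Fischer, Hatami, Hatami, and Lovett~\cite{BFHHL}. We include proofs of both, in the form that is needed. For finite $s$, the closedness of $\bD_{d,s}$ can also be deduced from the results of~\cite{BFHHL}, although we have not seen it stated. To handle an unbounded number of equations, we replace them by finitely many of their derivatives. This is an algebraic version of the reduction in~\cite{BBG} that replaces an infinite sunflower by its kernel.

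The paper is arranged as follows. Section~\ref{sec:prelim} collects the facts on polynomials that are used later. Theorem~\ref{thm:closed} and the description of increasing sequences are proved in Section~\ref{sec:sequences}, and Theorem~\ref{thm:dichotomy} is proved in Section~\ref{sec:thresholds}. Section~\ref{sec:open} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

Let $\T=\mathbb{R}/\mathbb{Z}$ and $\e(t)=\exp(2\pi it)$. For $x\in\F$, let $|x|$ be its representative in $\{0,\dots,p-1\}$. For a function $P$ between abelian groups, set $D_hP(x)=P(x+h)-P(x)$. A function $P\colon\F^N\to\T$ has \emph{degree at most $r$} if $D_{h_1}\cdots D_{h_{r+1}}P=0$ for all $h_1,\dots,h_{r+1}$. An ordinary polynomial $f$, which we call \emph{classical}, is identified with $|f|/p$, and this preserves its degree.

By \cite[Lemma 1.7]{TZ}, the functions $P$ of degree at most $r$ with $P(0)=0$ are exactly the integer combinations of the functions
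\begin{equation}\label{eq:monomials}
 \frac{|x_1|^{i_1}\cdots|x_N|^{i_N}}{p^{j+1}},\qquad 0\leq i_l<p,\quad j\geq0,\quad 0<i_1+\dots+i_N\leq r-j(p-1).
\end{equation}
Hence such a $P$ takes values in $p^{-r}\mathbb{Z}/\mathbb{Z}$, the function $pP$ has degree at most $\max(r-p+1,0)$, and $P=pQ$ for some $Q$ of degree at most $r+p-1$ with $Q(0)=0$.

If $H_1,\dots,H_r$ are subgroups of a finite abelian group $G$ and $R\colon G\to\T$, then $r$ applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cs}
 \big|\E_{g\in G}\,\e(R(g))\big|^{2^r}\leq \E_{g\in G,\,h_i\in H_i}\,\e\big(D_{h_1}\cdots D_{h_r}R(g)\big).
\end{equation}

Fix a non-principal ultrafilter on $\mathbb{N}$. A statement holds for \emph{most} $n$ if it holds on a set in the ultrafilter, and $\lim$ denotes the limit along the ultrafilter. Let $X=(X_n)$ be a sequence of finite vector spaces over~$\F$. Write $\Poly_r=\Poly_r(X)$ for the group of sequences $P=(P_n)$ in which $P_n\colon X_n\to\T$ has degree at most $r$ and $P_n(0)=0$. Two sequences are identified if they agree for most~$n$. The degree of $P$ is the least $r$ with $P\in\Poly_r$, and $\Poly_0=\{0\}$.

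A sequence of functions $(f_n)$ is \emph{determined by} $P^1,\dots,P^c$ if there is a single function $\Gamma$ with $f_n=\Gamma(P^1_n,\dots,P^c_n)$ for most~$n$. For $r\geq1$, let $\BR_r$ be the subgroup of $\Poly_r$ consisting of the elements determined by finitely many elements of $\Poly_{r-1}$. We need the inverse theorem for polynomials and the exact roots theorem of Tao and Ziegler \cite[Theorems 1.20 and 4.1]{TZ}.

\begin{theorem}\label{thm:TZ}
Let $r\geq1$ and $P\in\Poly_r$.
\begin{enumerate}[(i)]
 \item If $P\notin\BR_r$, then $\lim\E_{x,h_1,\dots,h_r\in X_n}\,\e(D_{h_1}\cdots D_{h_r}P_n(x))=0$.
 \item If $P\in\BR_r$, then $P=pQ$ for some $Q\in\BR_{r+p-1}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:regular}
There is a subgroup $\cK$ of $\bigcup_r\Poly_r$ such that no element of $\cK$ of degree $r\geq1$ lies in $\BR_r$, and every element of $\bigcup_r\Poly_r$ is determined by finitely many elements of~$\cK$.
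\end{lemma}
\begin{proof}
Since $p\Poly_r\subseteq\Poly_{r-1}\subseteq\BR_r$, the quotient $\Poly_r/\BR_r$ is a vector space over~$\F$. By induction on $r$, we choose a set $B_r\subseteq\Poly_r$ that represents a basis of this space and such that, for each $P\in B_r$, either $pP=0$ or $pP\in B_{r-p+1}$.

It is enough to show that the elements of $\Poly_r$ satisfying this last condition span the quotient. If $r<p$, then every element satisfies $pP=0$. Otherwise, let $P\in\Poly_r$ and write $pP=\sum_ic_iP_i'+R$, with integers $c_i$, with $P_i'\in B_{r-p+1}$ and with $R\in\BR_{r-p+1}$. Choose $P_i\in\Poly_r$ with $pP_i=P_i'$ and, by Theorem~\ref{thm:TZ}(ii), choose $Q\in\BR_r$ with $pQ=R$. Then $p(P-\sum_ic_iP_i-Q)=0$, which proves the claim.

Let $\cK$ be the group generated by all the sets $B_r$. By carrying multiples of $p$ to lower degrees, each element of $\cK$ can be written as a combination of these generators with coefficients in $\{0,\dots,p-1\}$. If $r$ is the largest degree that occurs in such a combination, then the element has a non-zero image in $\Poly_r/\BR_r$. This gives the first property. Every element of $\Poly_r$ is the sum of an element of $\cK$ and an element of $\BR_r$, so the second property follows by induction on~$r$.
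\end{proof}

Fix such a group $\cK$, and call its finite subgroups \emph{factors}. All elements of $\cK$ have finite order. Thus, given finitely many sequences of polynomials of bounded degree, any factor is contained in a factor that determines them all.

For a factor $K$, let $U=\operatorname{Hom}(K,\T)$, and write $\lambda(u)$ for the pairing of $\lambda\in K$ with $u\in U$. For most $n$, there is a map $\pi_n\colon X_n\to U$ defined by $\lambda(\pi_n(x))=\lambda_n(x)$. The sets $\pi_n^{-1}(a)$ are called \emph{atoms}.

\begin{definition}
A map $Q\colon\F^m\to U$ is \emph{admissible} if $\lambda\circ Q$ has degree at most $\deg\lambda$ for every $\lambda\in K$. The group of admissible maps on $\F^m$ is denoted by $\cA_m$. A function $\Gamma\colon U\to\F$ has \emph{degree at most $d$} if $\Gamma\circ Q$ has degree at most $d$ for every $m$ and every $Q\in\cA_m$.
\end{definition}

Note that $\pi_n$ is admissible for most $n$. The next lemma shows that it contains every admissible map as a restriction.

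\begin{lemma}\label{lem:equi}
Let $m\geq0$ and let $A\colon\F^m\to X_n$ be an affine map chosen uniformly at random. Then, for every $Q\in\cA_m$,
\[
 \lim\mathbb{P}(\pi_n\circ A=Q)=1/|\cA_m|.
\]
\end{lemma}
\begin{proof}
Since $\pi_n\circ A\in\cA_m$, it suffices to show that $\lim\E\,\e(\chi(\pi_n\circ A))=0$ for every non-zero homomorphism $\chi\colon\cA_m\to\T$. Extend $\chi$ to the group of all maps $\F^m\to U$. For $\alpha\in\{0,\dots,p-1\}^m$, let $D^\alpha$ take $\alpha_i$ differences in the $i$th unit direction for each $i$, and set $\|\alpha\|=\sum_i\alpha_i$. By Newton's formula, each value of $Q$ is an integer combination of the elements $D^\alpha Q(0)$. Hence there are $\lambda_\alpha\in K$ with
\[
 \chi(Q)=\sum_\alpha\lambda_\alpha\big(D^\alpha Q(0)\big).
\]
The terms with $\lambda_\alpha=0$ or $\|\alpha\|>\deg\lambda_\alpha$ vanish on $\cA_m$, so discard them. Let $r\geq1$ be the largest degree of a remaining $\lambda_\alpha$. Among the remaining indices with $\deg\lambda_\beta=r$, choose $\beta$ with $\|\beta\|$ minimal.

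Writing $A(z)=x+\sum_iz_ih_i$, the quantity $\chi(\pi_n\circ A)$ equals
\[
 R_n(x,h_1,\dots,h_m)=\sum_\alpha D_{h_1}^{\alpha_1}\cdots D_{h_m}^{\alpha_m}(\lambda_\alpha)_n(x).
\]
Take $r$ differences of $R_n$, with increments $y_1,\dots,y_r\in X_n$, applying $\beta_i$ of them to the variable $h_i$ and the other $r-\|\beta\|$ to~$x$. If $P$ has degree at most $r$, then $T_P(y_1,\dots,y_r)=D_{y_1}\cdots D_{y_r}P(x)$ does not depend on $x$, is additive in each $y_j$, and vanishes if $\deg P<r$. So these differences turn $P(x+\sum_ij_ih_i)$ into $\prod_ij_i^{\beta_i}\,T_P$. They therefore turn the term of $R_n$ with index $\alpha$ into
\[
 \prod_{i=1}^mc(\alpha_i,\beta_i)\,T_{(\lambda_\alpha)_n},\qquad\text{where } c(a,b)=\sum_{j=0}^a(-1)^{a-j}\binom aj j^b.
\]
Now $c(a,b)=0$ for $b<a$ and $c(a,a)=a!$. If $\deg\lambda_\alpha=r$ and $\alpha\neq\beta$, then $\alpha_i>\beta_i$ for some $i$. Thus only the term with $\alpha=\beta$ survives. Its coefficient $\prod_i\beta_i!$ is coprime to $p$, and can be absorbed by rescaling~$y_1$. By~\eqref{eq:cs},
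\[
 |\E\,\e(R_n)|^{2^r}\leq\E_{y_1,\dots,y_r}\,\e\big(T_{(\lambda_\beta)_n}(y_1,\dots,y_r)\big).
\]
Since $\lambda_\beta\notin\BR_r$, the right-hand side has limit $0$ by Theorem~\ref{thm:TZ}(i).
\end{proof}

Two consequences are used repeatedly. First, taking $m=0$, every atom has limiting density $1/|U|$. Second, if $\Gamma\circ\pi_n$ has degree at most $d$ for most $n$, then $\Gamma$ has degree at most $d$, since every admissible map has the form $\pi_n\circ A$ for most~$n$.

For $k\geq1$, define
\[
 U_k=\{u\in U\mid\lambda(u)=0\text{ for all }\lambda\in K\text{ with }\deg\lambda<k\}.
\]
Then $U=U_1\supseteq U_2\supseteq\cdots$, and $U_k=\{0\}$ for large~$k$. Also $pU_k\subseteq U_{k+1}$, because multiplication by $p$ lowers the degree of every non-zero $\lambda$.

\begin{lemma}\label{lem:derivative}
Let $u\in U_k$. The map $(t_1,\dots,t_k)\mapsto|t_1|\cdots|t_k|\,u$ is admissible. If $\Gamma\colon U\to\F$ has degree at most $d$, then $D_u\Gamma$ has degree at most $d-k$.
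\end{lemma}
\begin{proof}
Suppose that $\lambda(u)$ has order $p^{j+1}$. Then $(p^j\lambda)(u)\neq0$, so $\deg(p^j\lambda)\geq k$ and hence $\deg\lambda\geq k+j(p-1)$. By~\eqref{eq:monomials}, the function $|t_1|\cdots|t_k|\,\lambda(u)$ has degree at most $k+j(p-1)$. This proves the first statement.

For any admissible $Q$, it follows that $\Gamma(Q(z)+|t_1|\cdots|t_k|\,u)$ has degree at most $d$ in $(z,t)$. Taking one unit difference in each $t_i$ and then setting $t=0$ gives $D_u\Gamma(Q(z))$, which therefore has degree at most $d-k$.
\end{proof}

The following coordinates on $U$ are the source of all our templates.

\begin{lemma}\label{lem:coords}
There are an admissible bijection $Q_0\colon\F^m\to U$ and positive integers $k_1,\dots,k_m$ with the following properties.
\begin{enumerate}[(i)]
 \item If $\Gamma$ has degree at most $d$ then, for each $j$, the polynomial $\Gamma\circ Q_0$ has $k_j$-weighted degree at most $d$, with $z_j$ in the role of~$w$.
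 \item If $L\subseteq U$ is not invariant under translation by $U_k$, then $Q_0^{-1}(L)$ depends on some $z_j$ with $k_j\geq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $u_1,\dots,u_m$ and $k_1,\dots,k_m$ so that, for each $k$, the elements $u_j$ with $k_j=k$ lie in $U_k$ and represent a basis of the $\F$-vector space $U_k/U_{k+1}$. Set $Q_0(z)=\sum_j|z_j|u_j$. This map is admissible by Lemma~\ref{lem:derivative}, applied with $k=1$. By downward induction on $k$, the sums $\sum_{j:\,k_j\geq k}|z_j|u_j$ run through $U_k$ exactly once. This shows that $Q_0$ is a bijection, and it proves~(ii).

For (i), write $Q_0(z)=Q'(z')+|z_j|u_j$, where $z'$ consists of the other variables. By Newton's formula,
\[
 \Gamma(Q_0(z))=\sum_{i=0}^{p-1}\binom{z_j}{i}(D_{u_j}^i\Gamma)(Q'(z')).
\]
The binomial coefficient is a polynomial of degree $i$ in $z_j$ and, by Lemma~\ref{lem:derivative}, the other factor has degree at most $d-ik_j$.
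\end{proof}

\begin{lemma}\label{lem:low}
The following hold for most $n$.
\begin{enumerate}[(i)]
 \item If $L\subseteq U$ is $U_2$-invariant, then $\pi_n^{-1}(L)$ has density exactly $|L|/|U|$.
 \item If $\Gamma\colon U\to\F$ is $U_3$-invariant, then $\Gamma\circ\pi_n$ is a function of at most $3|K|$ classical polynomials of degree at most~$2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The characters of $U/U_k$ are the $\lambda\in K$ with $\deg\lambda<k$. For $k=2$, the corresponding functions $\lambda_n$ are linear, so $\pi_n$ induces a homomorphism $X_n\to U/U_2$. This is onto, since no non-zero character vanishes on its image, and (i) follows.

In (ii), $\Gamma\circ\pi_n$ is a function of the $\lambda_n$ with $\deg\lambda\leq2$. By~\eqref{eq:monomials}, these are classical when $p$ is odd. When $p=2$, each of them is the sum of a classical quadratic and a function $\sum_{i\in I}|x_i|/4$. The latter is determined by the two classical polynomials $\sum_{i\in I}x_i$ and $\sum_{i<j\in I}x_ix_j$.
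\end{proof}

The last lemma of this section allows an unbounded set of variables to be averaged out.

\begin{lemma}\label{lem:average}
Let $R\in\Poly_r(X\times Y)$ and set $b_n(x)=\E_{y\in Y_n}\e(R_n(x,y))$. There are $P^1,\dots,P^c\in\Poly_r(X)$ and a complex-valued function $\Psi$ with
\[
 \lim\E_{x\in X_n}\big|b_n(x)-\Psi(P^1_n(x),\dots,P^c_n(x))\big|^2=0.
\]
\end{lemma}
\begin{proof}
We use induction on $r$; for $r=0$ we have $b_n=1$. Let $r\geq1$ and set $R'_n(x,y,y')=R_n(x,y)-R_n(x,y')$, so that $\E_x|b_n(x)|^2=\E\,\e(R'_n)$. If this has limit $0$, take $\Psi=0$. Otherwise, by \eqref{eq:cs} and Theorem~\ref{thm:TZ}(i), $R'$ is determined by finitely many elements of $\Poly_{r-1}(X\times Y\times Y)$. Expand $\e(R')$ in characters of the finite group in which these take their values, and set $y'=0$. This gives a finite sum
\[
 \e(R_n(x,y))=\e(R_n(x,0))\sum_ia_i\,\e(S^i_n(x,y)),
\]
with constants $a_i$ and with $S^i\in\Poly_{r-1}(X\times Y)$. Now average over $y$ and apply the induction hypothesis to each~$S^i$.
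\end{proof}

\section{Sequences of systems}\label{sec:sequences}

In this section, Theorem~\ref{thm:closed} is proved and the increasing sequences in $\bD_{d,s}$ are described. Both results, and also Theorem~\ref{thm:dichotomy}, rest on the proposition below. It says that any sequence of systems has a finite core, defined by equations of the same degree, which accounts for all but a vanishing density of the solutions.

\begin{proposition}\label{prop:core}
For each $n$, let $\cE_n$ be a system on $X_n$ with at most $s$ polynomials of degree at most~$d$. There are a factor $K$ and a finite list of at most $s$ functions $\Gamma_i\colon U\to\F$ of degree at most $d$, whose common zero set $L$ satisfies
\begin{enumerate}[(a)]
 \item $\pi_n^{-1}(L)\subseteq Z(\cE_n)$ for most $n$, with equality if $s$ is finite, and
 \item $\lim\den(\cE_n)=|L|/|U|$.
\end{enumerate}
The factor can be chosen to determine any given sequence of polynomials of bounded degree.
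\end{proposition}
\begin{proof}
If $s$ is finite, add zero polynomials so that each $\cE_n$ has exactly $s$ members. Take a factor that determines these and the given sequence, and let $\Gamma_i\circ\pi_n$ be the $i$th member of~$\cE_n$. The conclusions follow from Lemma~\ref{lem:equi}.

Now let $s=\infty$, and assume that no $\cE_n$ is empty. Introduce a variable $y_f$ for each $f\in\cE_n$ and set
\begin{equation}\label{eq:F}
 F_n(x,y)=\sum_{f\in\cE_n}y_ff(x).
\end{equation}
The indicator function of $Z(\cE_n)$ is $\E_y\,\e(|F_n(x,y)|/p)$. By Lemma~\ref{lem:average}, there are a factor $K$, which may be taken to determine the given sequence, and a function $\Psi$ on $U$, such that the mean square distance between this indicator and $\Psi\circ\pi_n$ has limit~$0$. Set $L=\{a\in U\mid|\Psi(a)-1|<1/2\}$. Then the symmetric difference of $Z(\cE_n)$ and $\pi_n^{-1}(L)$ has limiting density $0$, which gives~(b).

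Whenever $K$ is enlarged to a factor $K'$, restriction gives a surjective homomorphism $U'\to U$ that takes $\pi_n'$ to~$\pi_n$. If $L'$ is the preimage of $L$, then $(\pi_n')^{-1}(L')=\pi_n^{-1}(L)$ and $|L'|/|U'|=|L|/|U|$.

For (a), choose any $f_n\in\cE_n$ and enlarge $K$ so that $f_n=\Gamma\circ\pi_n'$. For $a'\in L'$, the atom of $a'$ has positive limiting density, so it contains a solution of $\cE_n$ for most~$n$. Hence $\Gamma(a')=0$, and $f_n$ vanishes on $\pi_n^{-1}(L)$ for most~$n$. Choosing $f_n$ not to vanish on this set, whenever that is possible, proves~(a).

It remains to find the equations. For each $a\in U\setminus L$ and most $n$, the atom of $a$ contains a non-solution, so some $f_n^a\in\cE_n$ is not identically zero on it. Enlarge $K$ to a factor $K'$ that determines all of these finitely many sequences, and write $f_n^a=\Gamma^a\circ\pi_n'$. Let $S$ be the kernel of $U'\to U$, and let $C_a$ be the coset of $S$ lying over~$a$. Then $\Gamma^a$ has degree at most $d$, vanishes on $L'$, and is not identically zero on~$C_a$.

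Consider the functions $D_{u_1}\cdots D_{u_j}\Gamma^a$ with $j\geq0$ and $u_1,\dots,u_j\in S$. They all vanish on $L'$, since $L'$ is $S$-invariant. By Lemma~\ref{lem:derivative}, they have degree at most $d-j$, and in particular they are zero when $j>d$. Let $\Gamma_a$ be one of them that is not identically zero on $C_a$, with $j$ as large as possible. Then $D_u\Gamma_a$ vanishes on $C_a$ for every $u\in S$, so $\Gamma_a$ is a non-zero constant on~$C_a$. Therefore the common zero set of the functions $\Gamma_a$, for $a\in U\setminus L$, is exactly $L'$. The factor $K'$ and these functions have the required properties.
\end{proof}

We recall the statement of the first main result before proving it.

\begin{thmclosed}
For every $d\geq 1$ and $\delta\in[0,1]$, there are $\varepsilon>0$ and $m$ with the following property. If $\cE$ is a system of degree at most $d$ with $|\den(\cE)-\delta|<\varepsilon$, then there is an affine subspace of dimension at most $m$ in which the proportion of solutions of $\cE$ is exactly~$\delta$. Consequently, $\bD_{d,s}$ is closed for every $s\in\{1,2,\dots,\infty\}$.
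\end{thmclosed}
\begin{proof}
Suppose not. Then for each $n$ there is a system $\cE_n$ of degree at most $d$, with $|\den(\cE_n)-\delta|<1/n$, that has no such subspace of dimension at most~$n$. Apply Proposition~\ref{prop:core} with $s=\infty$, so that $\delta=|L|/|U|$. Let $Q_0\colon\F^m\to U$ be the bijection in Lemma~\ref{lem:coords}, and let $A\colon\F^m\to X_n$ be a random affine map.

By Lemma~\ref{lem:equi}, the probability that $\pi_n\circ A=Q_0$ has a positive limit. Each point $A(z)$ is uniformly distributed, and $Z(\cE_n)\setminus\pi_n^{-1}(L)$ has limiting density~$0$. So the probability that the image of $A$ meets this set has limit~$0$. Thus, for most $n$, there is an $A$ with $\pi_n\circ A=Q_0$ whose image avoids it. This map is injective, and $A(z)$ is a solution if and only if $Q_0(z)\in L$. The proportion of solutions in its image is therefore~$\delta$, which is a contradiction once $n\geq m$.

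Restricting a system to an affine subspace increases neither its degree nor its number of polynomials, so the last assertion follows.
\end{proof}

The same coordinates give a statement about whole distributions. It implies that a distribution which can be sampled arbitrarily well in degree $d$ can be sampled exactly in degree~$d$.

\begin{corollary}
For finite $s$, the distributions of $(f_1(x),\dots,f_s(x))$, where $x$ is uniform and the $f_i$ are polynomials of degree at most $d$ in any number of variables, form a closed set.
\end{corollary}
\begin{proof}
Given a convergent sequence of such distributions, take a factor that determines the polynomials, say as $\Gamma_i\circ\pi_n$. The limit is the distribution of $(\Gamma_1,\dots,\Gamma_s)$ on~$U$, which is that of the polynomials $\Gamma_i\circ Q_0$.
\end{proof}

To turn templates into systems, we substitute a polynomial for~$w$. For a template, let $\zeta(t)$ be the density of the system in $z$ obtained by setting $w=t$.

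\begin{lemma}\label{lem:substitute}
If $\delta$ is the density of a $k$-template, then it is the density of a $k$-template for which $\zeta$ takes both a value above $\delta$ and a value below~$\delta$. If the first is a slack $2$-template, then so is the second. Substituting for $w$ a polynomial $g$ of degree at most $k$, in new variables, gives a system of degree at most $d$ with density $\sum_t\mathbb{P}(g=t)\zeta(t)$.
\end{lemma}
\begin{proof}
Since the solution set depends on $w$, its indicator function has a non-zero Fourier coefficient at some linear form $\ell(z)+cw$ with $c\neq0$. Take $w+c^{-1}\ell(z)$ as the new variable~$w$. This preserves the density and all bounds on weighted degrees, and now $\zeta$ is not constant. Its mean is $\delta$, so it takes values on both sides of~$\delta$. The last statement is immediate from Definition~\ref{def:template}.
\end{proof}

In particular, the polynomial $g=t+x_1y_1+\dots+x_ry_r$ equals $t$ when $x=0$ and is uniformly distributed for every other~$x$. Substituting it in a $2$-template of density $\delta$ gives a system with density
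\begin{equation}\label{eq:quadratic}
 \delta+p^{-r}(\zeta(t)-\delta).
\end{equation}

\begin{theorem}\label{thm:increasing}
A number $\delta$ is the limit of a strictly increasing sequence in $\bD_{d,s}$ if and only if it is the density of a $2$-template. Every such number is also the limit of a strictly decreasing sequence in $\bD_{d,s}$. If $s$ is finite, then $\bD_{d,s}$ has no other accumulation points.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:substitute} and \eqref{eq:quadratic}, the density of a $2$-template is approached from both sides.

Conversely, suppose that $\den(\cE_n)\to\delta$, and either that $\den(\cE_n)<\delta$ for all $n$, or that $s$ is finite and $\den(\cE_n)\neq\delta$ for all~$n$. Apply Proposition~\ref{prop:core}. If $L$ were $U_2$-invariant, then Lemma~\ref{lem:low}(i) would give $\den(\cE_n)\geq\delta$ for most $n$, with equality for finite~$s$. So $L$ is not $U_2$-invariant. By Lemma~\ref{lem:coords}, the polynomials $\Gamma_i\circ Q_0$ then form a $2$-template, and its density is $|L|/|U|=\delta$.
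\end{proof}

\section{Threshold problems}\label{sec:thresholds}

In this section, Theorem~\ref{thm:dichotomy} is proved. Polynomials are given by their lists of coefficients, and reductions are polynomial-time many-one reductions. The algorithms combine three known results. In each of them, $p$ and the parameters $r$, $M$, $\Gamma$ and $\eta$ are fixed, and the algorithm is deterministic and runs in polynomial time.
\begin{enumerate}[({A}1)]
 \item Given a polynomial of degree at most $r$, one can compute its distribution to within an additive error $\eta>0$. This follows from Lovett's pseudorandom generator~\cite{PRG}.
 \item Let $\Gamma\colon\F^M\to\F$. Given a polynomial $G$ of degree at most $r$, one can find polynomials $q_1,\dots,q_M$ of degree at most $2$ with $G=\Gamma(q_1,\dots,q_M)$, or decide that there are none. This is a case of the polynomial decomposition theorem of Bhattacharyya, Bhowmick, and Gupta~\cite{BhBG}, which extends~\cite{Bh,BHT}.
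 \item Given a polynomial of degree at most $2$, one can count its zeros exactly. This follows from the normal forms of quadratic forms~\cite[Chapter 6]{LN}; see also~\cite{EK}.
\end{enumerate}
By (A3), the joint distribution of $q=(q_1,\dots,q_M)$ can also be computed exactly, since
\[
 (p^M-p^{M-1})\,\mathbb{P}(q=a)=\sum_{c\in\F^M}\mathbb{P}\big(c\cdot(q-a)=0\big)-p^{M-1}.
\]

To a system $\cE$ we attach a single polynomial $G_\cE$ of bounded degree. If $s$ is finite, let $G_\cE=\prod_{f\in\cE}(1-f^{p-1})$, the indicator function of $Z(\cE)$. If $s=\infty$, let $G_\cE=\sum_{f\in\cE}y_ff(x)$ as in~\eqref{eq:F}; this vanishes with probability $1/p+(1-1/p)\den(\cE)$. In both cases, the distribution of $G_\cE$ gives $\den(\cE)$.

\begin{proposition}\label{prop:tame}
Suppose that neither (a) nor (b) of Theorem~\ref{thm:dichotomy} holds. There are $\varepsilon>0$ and $M$ such that, for every system $\cE$ of at most $s$ polynomials of degree at most $d$ with $\delta-\varepsilon<\den(\cE)<\delta$, the polynomial $G_\cE$ is a function of $M$ polynomials of degree at most~$2$.
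\end{proposition}
\begin{proof}
Otherwise, there are systems $\cE_n$ with $\delta-1/n<\den(\cE_n)<\delta$ such that $G_n=G_{\cE_n}$ is not a function of $n$ polynomials of degree at most~$2$. Let $X_n$ be the domain of $G_n$, and regard $\cE_n$ as a system on~$X_n$. For $s=\infty$ this adds the variables $y_f$, which does not change the density. Apply Proposition~\ref{prop:core}, with a factor such that $G_n=\Gamma\circ\pi_n$.

As in the proof of Theorem~\ref{thm:increasing}, the set $L$ is not $U_2$-invariant. It is $U_3$-invariant, since otherwise, by Lemma~\ref{lem:coords}, the polynomials $\Gamma_i\circ Q_0$ would form a $3$-template of density~$\delta$. By Lemma~\ref{lem:low}(ii), the function $\Gamma$ is not $U_3$-invariant. If $s$ is finite, then $\Gamma$ is the indicator function of $L$, and we already have a contradiction.

So let $s=\infty$. Then $\Gamma$ has degree at most $d+1$. It vanishes on $L$, because $G_n$ vanishes at every solution of~$\cE_n$. Choose $u\in U_3$ for which $D_u\Gamma\neq0$. This function has degree at most $d-2$ by Lemma~\ref{lem:derivative}, and it vanishes on $L$, since $L+u=L$.

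By Lemma~\ref{lem:coords}, the set $Q_0^{-1}(L)$ depends on some $z_j$ with $k_j\geq2$. With $z_j$ as $w$, the polynomials $\Gamma_i\circ Q_0$ form a $2$-template of density~$\delta$. The polynomial $(D_u\Gamma)\circ Q_0$ is non-zero, has $2$-weighted degree at most $d-2$, and vanishes on its solution set. Thus the template is slack, contrary to our assumption.
\end{proof}

\begin{thmdich}
Let $d\geq1$, $s\in\{1,2,\dots,\infty\}$ and $\delta\in[0,1]$. The problem $\Thr(d,s,\delta)$ is $\PP$-complete if
\begin{enumerate}[(a)]
 \item $\delta$ is the density of a $3$-template, or
 \item $s=\infty$ and $\delta$ is the density of a slack $2$-template.
\end{enumerate}
In all other cases it is in $\Ptime$.
\end{thmdich}
\begin{proof}
If $\delta\notin\bD_{d,s}$, then, by Theorem~\ref{thm:closed}, no density lies in some interval around $\delta$, and (A1) solves the problem. So assume that $\delta\in\bD_{d,s}$. Then $\delta$ is rational, and the problem is in $\PP$.

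Suppose first that neither (a) nor (b) holds, and take $\varepsilon$ and $M$ from Proposition~\ref{prop:tame}. Given $\cE$, run (A2) on $G_\cE$ for each of the finitely many functions $\Gamma\colon\F^M\to\F$. If a decomposition is found, compute $\den(\cE)$ exactly by~(A3). If none is found, then either $\den(\cE)\geq\delta$ or $\den(\cE)\leq\delta-\varepsilon$, and (A1) tells these cases apart.

For hardness, let $C$ be a Boolean circuit with $\ell\geq1$ inputs, which accepts $c_1$ inputs and rejects $c_0$. It is $\PP$-complete to decide whether $c_1\geq c_0$, or equivalently whether $c_1\geq2^{\ell-1}$; see Gill~\cite{Gill}. Any circuit can be encoded as a system of degree at most $2$ whose solutions correspond bijectively to the accepted inputs. To do so, use $x^2=x$ for each input, $x=1-x'x''$ for each NAND gate, and $x=1$ for the output.

Suppose that (a) holds. By Lemma~\ref{lem:substitute}, there is a $3$-template of density $\delta$ with
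\[
 \alpha=\zeta(t_0)-\delta>0\qquad\text{and}\qquad\beta=\delta-\zeta(t_1)>0
\]
for some $t_0,t_1\in\F$. Fix positive integers $A$ and $B$ with $A\alpha=B\beta$. Consider a circuit with a bounded number of extra input bits, representing an integer $i\geq0$, which accepts if $C$ accepts and $i<A$, or if $C$ rejects and $i<B$. Encode it as a system $(h_j(x))_j$ in $N$ variables, and let $b$ be the variable that records whether $C$ rejects. There are $Ac_1$ solutions with $b=0$ and $Bc_0$ solutions with $b=1$. Substitute for $w$ the polynomial
\[
 g=\sum_jy_jh_j(x)+t_0+(t_1-t_0)b,
\]
which has degree at most~$3$. If $x$ is a solution, then $g=t_b$; otherwise $g$ is uniformly distributed. The resulting system has at most $s$ polynomials of degree at most $d$, and its density is
\[
 \delta+p^{-N}(\alpha Ac_1-\beta Bc_0)=\delta+p^{-N}A\alpha(c_1-c_0).
\]
This is at least $\delta$ if and only if $c_1\geq c_0$.

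Finally, suppose that (b) holds. Take a slack $2$-template of density $\delta$, with $m$ variables $z$ and with solution set $Z$, such that $\beta=\delta-\zeta(t)>0$ for some~$t$. Let $\varphi$ be a non-zero polynomial of $2$-weighted degree at most $d-2$ that vanishes on $Z$, and choose a point $a=(z^0,w^0)$ with $\varphi(a)\neq0$. Replace each polynomial $f$ of the template by $f-f(a)\varphi/\varphi(a)$, and add the polynomials $(w-w^0)\varphi$ and $(z_i-z_i^0)\varphi$ for $i\leq m$. Where $\varphi=0$ the solutions are unchanged, and where $\varphi\neq0$ the only solution is~$a$.

Let $(h_j(x))_j$ be a system of degree at most $2$ in $N$ new variables, with $c$ solutions, and add the polynomials $\varphi h_j$. Then substitute for $w$ a polynomial $g=t+x_1'y_1'+\dots+x_r'y_r'$ in further new variables, where $r\geq1$. The result is a system of degree at most~$d$. By~\eqref{eq:quadratic}, its density is
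\[
 \delta-\beta p^{-r}+\gamma\,c\,p^{-m-N},\qquad\text{where }\gamma=\mathbb{P}(g=w^0)\in[1/(2p),1].
\]
This is at least $\delta$ if and only if $c\geq\theta$, where $\theta=\beta p^{m+N-r}/\gamma$.

Let $k$ be the least integer with $\beta p^k\geq2^\ell$, so that $k=O(\ell)$. For every integer $J$ with $0\leq J\leq2p^{m+k+1}$, a circuit of polynomial size that accepts exactly $c_1+J$ inputs is obtained from $C$ by adding a comparison with~$J$. By adding variables that are forced to be zero, we may encode all of these circuits with the same, polynomially bounded, number $N>k$ of variables. Set $r=N-k$. Then $\theta$ can be computed in polynomial time, and $2^\ell\leq\theta\leq2p^{m+k+1}$. Taking $J=\lceil\theta\rceil-2^{\ell-1}$, we have $c=c_1+J\geq\theta$ if and only if $c_1\geq2^{\ell-1}$. This completes the reduction.
\end{proof}

For small degrees, the templates are easy to list. In the next statement, set $\bD_{3,0}=\{1\}$ and $\infty-1=\infty$.

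\begin{corollary}\label{cor:cubic}
If $d\leq2$, then $\Thr(d,s,\delta)$ is in $\Ptime$ for all $s$ and~$\delta$. The problem $\Thr(3,s,\delta)$ is $\PP$-complete if $\delta>0$ and $p\delta\in\bD_{3,s-1}$, and is in $\Ptime$ otherwise.
\end{corollary}
\begin{proof}
The solution set of a template is non-empty, since it depends on~$w$. If $d\leq2$, then a polynomial of $3$-weighted degree at most $d$ does not involve $w$, and a non-zero polynomial of weighted degree at most $d-2$ has no zeros. So neither (a) nor (b) can hold.

Let $d=3$. The polynomials of a $3$-template have the form $f(z)+cw$ with $c\in\F$, and $c\neq0$ for at least one of them. Using that one to eliminate $w$ from the others shows that $p\delta\in\bD_{3,s-1}$. Conversely, adding the polynomial $w$ to a system in $z$ of positive density gives a $3$-template, and divides the density by~$p$. In a slack $2$-template, the polynomial $\varphi$ is a non-constant affine function of~$z$. All solutions then lie in a hyperplane, and restricting to it shows that $p\delta\in\bD_{3,\infty}$. So (b) gives no further thresholds.
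\end{proof}

\section{Open Problems}\label{sec:open}

We end with three questions that the proofs above do not answer.

The field was assumed to be prime throughout. Over a larger finite field, a system can be rewritten over the prime subfield, but the affine subspace given by Theorem~\ref{thm:closed} then need not be a subspace over the original field.

\begin{question}
Do Theorems~\ref{thm:closed} and~\ref{thm:dichotomy} hold over every finite field?
\end{question}

The constants in Theorem~\ref{thm:closed} and Proposition~\ref{prop:tame} come from compactness, and we have given no bound on the number of variables needed for a template of given density.

\begin{question}
Is there an algorithm which, given $p$, $d$, $s$ and a rational $\delta$, decides whether $\delta\in\bD_{d,s}$, and decides which case of Theorem~\ref{thm:dichotomy} applies?
\end{question}

Finally, the proof of Corollary~\ref{cor:cubic} shows that condition (b) of Theorem~\ref{thm:dichotomy} implies condition (a) when $d\leq3$.

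\begin{question}
For $s=\infty$ and some $d\geq4$, is there a slack $2$-template whose density is not the density of any $3$-template?
\end{question}

\begin{thebibliography}{99}

\bibitem{AW} S.~Akmal and R.~Williams, MAJORITY-3SAT (and related problems) in polynomial time, \emph{Proc. 62nd IEEE Symposium on Foundations of Computer Science}, 2021.

\bibitem{Ax} J.~Ax, Zeroes of polynomials over finite fields, \emph{Amer. J. Math.} \textbf{86} (1964), 255--261.

\bibitem{BBG} P.~Balister, B.~Bollob\'as, and K.~Gunderson, Positive independence densities of finite rank countable hypergraphs are achieved by finite hypergraphs, \emph{European J. Combin.} \textbf{58} (2016).

\bibitem{Bh} A.~Bhattacharyya, Polynomial decompositions in polynomial time, \emph{Proc. 22nd European Symposium on Algorithms}, 2014.

\bibitem{BhBG} A.~Bhattacharyya, A.~Bhowmick, and C.~Gupta, On higher-order Fourier analysis over non-prime fields, \emph{Proc. APPROX/RANDOM}, 2016.

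\bibitem{BFHHL} A.~Bhattacharyya, E.~Fischer, H.~Hatami, P.~Hatami, and S.~Lovett, Every locally characterized affine-invariant property is testable, \emph{Proc. 45th ACM Symposium on Theory of Computing}, 2013.

\bibitem{BHT} A.~Bhattacharyya, P.~Hatami, and M.~Tulsiani, Algorithmic regularity for polynomials and applications, \emph{Proc. 26th ACM--SIAM Symposium on Discrete Algorithms}, 2015.

\bibitem{EK} A.~Ehrenfeucht and M.~Karpinski, The computational complexity of (XOR, AND)-counting problems, Technical report, International Computer Science Institute, Berkeley, 1990.

\bibitem{Gill} J.~Gill, Computational complexity of probabilistic Turing machines, \emph{SIAM J. Comput.} \textbf{6} (1977), 675--695.

\bibitem{GK} W.~T.~Gowers and T.~Karam, Low-complexity approximations for sets defined by generalizations of affine conditions, preprint, 2023.

\bibitem{GT} B.~Green and T.~Tao, The distribution of polynomials over finite fields, with applications to the Gowers norms, \emph{Contrib. Discrete Math.} \textbf{4} (2009), 1--36.

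\bibitem{KT} T.~Kasami and N.~Tokura, On the weight structure of Reed--Muller codes, \emph{IEEE Trans. Inform. Theory} \textbf{16} (1970), 752--759.

\bibitem{KL} T.~Kaufman and S.~Lovett, Worst case to average case reductions for polynomials, \emph{Proc. 49th IEEE Symposium on Foundations of Computer Science}, 2008.

\bibitem{KLP} T.~Kaufman, S.~Lovett, and E.~Porat, Weight distribution and list-decoding size of Reed--Muller codes, \emph{IEEE Trans. Inform. Theory} \textbf{58} (2012), 2689--2696.

\bibitem{LN} R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd edition, Cambridge University Press, 1997.

\bibitem{PRG} S.~Lovett, Unconditional pseudorandom generators for low degree polynomials, \emph{Theory Comput.} \textbf{5} (2009), 69--82.

\bibitem{Holes} S.~Lovett, Holes in generalized Reed--Muller codes, \emph{IEEE Trans. Inform. Theory} \textbf{56} (2010), 2583--2586.

\bibitem{Tantau} T.~Tantau, On the satisfaction probability of $k$-CNF formulas, \emph{Proc. 37th Computational Complexity Conference}, 2022.

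\bibitem{TZ} T.~Tao and T.~Ziegler, The inverse conjecture for the Gowers norm over finite fields in low characteristic, \emph{Ann. Comb.} \textbf{16} (2012), 121--188.

\end{thebibliography}

\end{document}
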